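\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\mathcal{O}}}
\newcommand{\cyc}{\mathsf{CircOcc}_k}
\newcommand{\pillar}{\texttt{PILLAR}}
\newcommand{\site}[2]{\langle #1,#2\rangle}
\newcommand{\score}{\mathsf{score}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Problem} #1\par\smallskip\textbf{Input:} #2\par\smallskip\textbf{Output:} #3
\end{minipage}}\par\medskip}
\setlist{nosep,topsep=1ex}

\title{Approximate Circular Pattern Matching Is Harder\\ Than Approximate Pattern Matching}
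\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate \emph{circular pattern matching} (CPM) asks for all positions of a length-$n$ text at which a substring within distance $k$ of some rotation of a length-$m$ pattern starts. Without rotations, the edit distance version can be solved in $\tOh(n+(n/m)\cdot k^3)$ time [Kociumaka, 2026]. With rotations, the best published bound of this form is $\Oh(n+(n/m)\cdot k^6)$. We show that the gap cannot be closed by combinatorial algorithms, and that in two other respects rotations cost an extra factor of $k^{1-o(1)}$. All results hold for alphabets of constant size.
\begin{itemize}
\item Under the Combinatorial 5-Clique Hypothesis, no combinatorial algorithm reports the circular $k$-edit occurrences in time $n^{1+o(1)}+\Oh((n/m)\cdot k^{4-\varepsilon})$. With larger cliques, we get the lower bound $nk^{4/3}/m^{1/3+o(1)}$ for $m^{1/4}<k\le m^{2/5}$. It separates the circular problem from the standard one for every $k=m^\kappa$ with $\frac14<\kappa<\frac25$.
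\item Unconditionally, for $n\le 2m$, representing the circular occurrences may take $k^{4-o(1)}$ arithmetic progressions for edits and $k^{3-o(1)}$ for mismatches. For standard occurrences, $\Oh(k^3)$ and $\Oh(k^2)$ progressions suffice. The bound for mismatches matches the known upper bound.
\item Under the 4- and 3-Orthogonal Vectors Hypotheses, the exponents 4 and 3 are also lower bounds for counting circular occurrences in the \pillar{} model, for arbitrary algorithms.
\end{itemize}
\end{abstract}

\section{Introduction}

A circular string, such as a plasmid or the contour of a shape, has no first letter. To search for it in a text, one has to allow every rotation of it, and on real data one has to allow errors too. This paper asks whether the rotations make approximate matching harder.

We write $[x\dd y]=[x\dd y+1)=(x-1\dd y]$ for the set $\{x,\ldots,y\}$ and index strings from~$0$. A \emph{rotation} of a string $P=P_1P_2$ is the string $P_2P_1$. Fix the Hamming distance or the edit distance. By $\cyc(P,T)$ we denote the set of starting positions of the substrings of $T$ that are within distance $k$ of a rotation of $P$. Its elements are the \emph{circular occurrences} of $P$. \emph{Standard} occurrences are defined in the same way without rotations.

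\defproblem{$k$-Mismatch CPM (Hamming distance) and $k$-Edit CPM (edit distance)}{A text $T$ of length $n$, a pattern $P$ of length $m$, and an integer $k>0$.}{(\textbf{Reporting}) The set $\cyc(P,T)$. (\textbf{Counting}) Its size. (\textbf{Decision}) One of its elements, if it is non-empty.}

\paragraph*{Upper bounds.}
For standard $k$-edit matching, the $\Oh(nk)$-time algorithm of Landau and Vishkin~\cite{LV} was followed by algorithms with running time $\tOh(n+(n/m)\cdot k^c)$, where $\tOh$ hides polylogarithmic factors. The exponent went from $c=4$~\cite{CH} to $c=3.5$~\cite{CKW22} and, very recently, to $c=3$~\cite{Koc}.

The worst-case study of approximate CPM began with mismatches~\cite{JCSS}. Our starting point is the work of Charalampopoulos et al.~\cite{ACPM}. They solve $k$-Mismatch CPM with $c=3$ for reporting and $c=2$ for decision, and $k$-Edit CPM in $\Oh(nk^2)$ time for reporting and $\tOh(nk)$ time for decision. A follow-up~\cite{STACS} solves $k$-Edit CPM with $c=6$ for reporting and $c=5$ for decision. Thus the decision versions match several classic bounds for standard matching, and one may hope that all the remaining gaps are artifacts of the techniques.

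Two reductions in~\cite{ACPM} give evidence of hardness for large $k$. One, from binary jumbled indexing, concerns an unbounded number of mismatches. The other, from computing the edit distance, has a counterpart for standard matching. We know of no earlier lower bound that tells $k$-Edit CPM apart from standard $k$-edit matching.

\paragraph*{Our conditional lower bounds.}
Table~\ref{tab} lists our results. As usual, an algorithm is called \emph{combinatorial} if it does not use fast matrix multiplication or similar algebraic methods. The \emph{Combinatorial $\ell$-Clique Hypothesis}~\cite{ABV} says that, for every $\varepsilon>0$, no combinatorial algorithm detects an $\ell$-clique in a $\nu$-vertex graph in $\Oh(\nu^{\ell-\varepsilon})$ time. Our main result is proved in Sections~\ref{sec:edit} and~\ref{sec:clique}.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Consider the reporting version of $k$-Edit CPM over an alphabet of size $56$, and let $\varepsilon>0$.
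\begin{enumerate}[(a)]
\item Under the Combinatorial $5$-Clique Hypothesis, no combinatorial algorithm solves it in time $n^{1+o(1)}+\Oh((n/m)\cdot k^{4-\varepsilon})$.
\item Let $\frac14<\kappa\le\frac25$ and $\eta\ge1$. If the Combinatorial $\ell$-Clique Hypothesis holds for all $\ell\ge3$, then no combinatorial algorithm solves all instances with $k\le m^\kappa$ and $n=\Oh(m^\eta)$ in time $\Oh(m^{\eta+(4\kappa-1)/3-\varepsilon})$.
\end{enumerate}
\end{restatable}

The bound in (b) reads $nk^{4/3}/m^{1/3}$. It is polynomially larger than $n+(n/m)\cdot k^3$ whenever $\frac14<\kappa<\frac25$. For instance, at $k=m^{1/3}$ the standard problem takes $\tOh(n)$ time, whereas the circular one needs $n\cdot m^{1/9-o(1)}$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
Metric & Measure & Standard (upper) & Circular (lower) & Conditioned on\\\hline
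Edit & reporting time & $\tOh(n+k^3)$ \cite{Koc} & no $n^{1+o(1)}+k^{4-\varepsilon}$ & comb.\ 5-Clique\\
Edit & progressions & $\Oh(k^3)$ \cite{Koc} & $k^{4-o(1)}$ & nothing\\
Edit & \pillar{} counting & $\tOh(k^3)$ \cite{Koc} & no $\tOh(k^{4-\varepsilon})$ & 4-OV\\\hline
Hamming & progressions & $\Oh(k^2)$ \cite{CKW20} & $k^{3-o(1)}$ & nothing\\
Hamming & \pillar{} counting & $\tOh(k^2)$ \cite{CKW20} & no $\tOh(k^{3-\varepsilon})$ & 3-OV
\end{tabular}
\caption{Known upper bounds for standard matching and our lower bounds for CPM, for $n\le 2m$.}\label{tab}
\end{table}

\paragraph*{The \pillar{} model.}
Most of the above algorithms are stated in the \pillar{} model~\cite{CKW20}. There, strings are accessed through a few unit-cost primitives, such as longest common prefix queries and internal pattern matching. For $n=\Oh(m)$, the algorithms return the occurrences as arithmetic progressions or as \emph{interval chains}, which are unions of equally spaced translates of an interval. The next theorem, proved in Section~\ref{sec:pillar}, limits every algorithm with such an output.

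\begin{restatable}{theorem}{thmap}\label{thm:ap}
For infinitely many $k$, there is an instance of $k$-Edit CPM with $m=\Theta(k^4)$ and $n\le 2m$ such that $\cyc(P,T)$ is not a union of fewer than $k^{4-o(1)}$ arithmetic progressions and interval chains. The same holds for $k$-Mismatch CPM with $m=\Theta(k^3)$ and the bound $k^{3-o(1)}$.
\end{restatable}

The $k$-Mismatch CPM algorithm of~\cite{ACPM} produces $\Oh(k^3)$ intervals and interval chains, so its representation is optimal up to a $k^{o(1)}$ factor.

A cleverer representation does not help if it has to support counting. In the $\ell$-OV problem, we are given $\ell$ lists of $N$ vectors from $\{0,1\}^D$. We ask if one can pick a vector from each list so that the picked vectors have no common 1; such a tuple is \emph{orthogonal}. The moderate-dimension \emph{$\ell$-OV Hypothesis} rules out time $N^{\ell-\varepsilon}D^{\Oh(1)}$ for every $\varepsilon>0$; see~\cite{ABDN}.

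\begin{restatable}{theorem}{thmcount}\label{thm:count}
Let $\varepsilon>0$ and $n\le 2m$. If the counting version of $k$-Edit CPM can be solved in $\tOh(k^{4-\varepsilon})$ time in the \pillar{} model, then the $4$-OV Hypothesis fails. If the counting version of $k$-Mismatch CPM can be solved in $\tOh(k^{3-\varepsilon})$ time in that model, then the $3$-OV Hypothesis fails.
\end{restatable}

\paragraph*{Scope of the results.}
We do not use the (Strong) Exponential Time Hypothesis, whose refutation was recently announced~\cite{ETH}. We are not aware of a refutation of the clique and OV hypotheses above, and our proofs are explicit reductions. The word ``combinatorial'' cannot be dropped from our proof of Theorem~\ref{thm:main}: the instances behind part (a) encode thin matrix products, which can be computed algebraically in almost linear time~\cite{Cop}. We prove no lower bound for the decision versions, and we give no upper bound that matches the exponent $4$.

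\paragraph*{Related techniques.}
Combinatorial lower bounds for matching with mismatches go back to Indyk; see Gawrychowski and Uznański~\cite{GU}. Abboud et al.~\cite{ABBK} encode tuples of vertices or vectors in positions of highly compressible strings. Bathie et al.~\cite{BCS} use progression-free sets to bound from below the number of progressions in matching with wildcards. Our accounting is modeled on the view of~\cite{JCSS,ACPM} that two aligned deviations from a common period cancel. The new ingredient is a gadget in which the choice of the rotation computes a disjunction and leaves no trace in the reported position.

\section{\texorpdfstring{$k$-Edit}{k-Edit} CPM Computes Common Witnesses}\label{sec:edit}

All our results for edits come from one reduction, which starts from the following problem.

\defproblem{\textsc{CommonWitness}}{Positive integers $N,D,I,d,h$ with $dD\le\min(N,I)$, $I\le ND$, and $h\le d$. Sets $U_i\subseteq[0\dd d)$ of size $h$, sets $V_{j,b}\subseteq[0\dd d)$, and sets $C_b,S_b\subseteq[1\dd N]$, for $i\in[1\dd I]$, $j\in[1\dd N]$, and $b\in[1\dd D]$.}{All quadruples $(i,j,c,s)$ that have a \emph{witness}, that is, an index $b$ with $U_i\subseteq V_{j,b}$, $c\in C_b$, and $s\in S_b$.}

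Throughout this section, we use the parameters
\begin{gather*}
L=50,\quad \rho=2N,\quad K=200dND,\quad W=100(N^2+K),\quad q=8W,\\
F=100(NI+K),\quad E=F-2N,\quad M=Fq+4W.
\end{gather*}
We assign to each quadruple the position
\begin{equation}\label{eq:pi}
\pi(i,j,c,s)=L\cdot\big((3Ni+j)\,q+2W+c\rho-s\big)+1 .
\end{equation}
The map $\pi$ is injective, since $j,s\in[1\dd N]$ and $0<c\rho-s<q$.

\begin{lemma}\label{lem:main}
Given an instance of \textsc{CommonWitness}, one can construct in $\Oh(m)$ time an instance of $k$-Edit CPM over $56$ letters with $ND\le k\le K$, $m=\Theta(N^3I)$, and $n\le2m$, such that
\[\cyc(P,T)=\{\pi(i,j,c,s):(i,j,c,s)\text{ has a witness}\}.\]
Moreover, $P$ and $k$ do not depend on the sets $U_i$, and $\pi(i,j,c,s)+m+k\le n$ for all quadruples.
\end{lemma}

The point is that $m$ is proportional to the number of quadruples, with no factor of $D$.

Here is the idea. The text is periodic except for one \emph{key} for each $i$. The pattern consists of $D$ \emph{zones}, a long \emph{body}, and a \emph{tail} with one \emph{lock} for each pair $(j,b)$. The body forces the pattern to be shifted by a whole number $t$ of periods. \emph{Gaps} in the pattern let an alignment drift away from this shift at no extra cost. The threshold is met only if the alignment collects four rewards:
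\begin{enumerate}
\item some key $i$ fits some lock $(j,\lambda)$, which needs $t=3Ni+j-\lambda$ and drift $\lambda\rho$ in the tail;
\item the rotation cuts some zone $b$ at a place $c\in C_b$;
\item the drift at the end of the alignment is $b\rho$, which forces $\lambda=b$;
\item the drift at the start is $-s$ for some $s\in S_b$.
\end{enumerate}
The shift contributes $-b$ periods to the starting position, and the cut contributes $+b$ periods. Hence all witnesses of a quadruple lead to the same position.

\subsection{The Construction}

We first define two bi-infinite strings, $X$ and $Y$. In both, position $y$ holds the letter $y\bmod L$, unless it is \emph{marked}; then it holds a barred copy of that letter. Position $Ly+\tau$, for $\tau\in[0\dd L)$, lies in \emph{block} $y$ on \emph{track} $\tau$. Only tracks $0,\ldots,4$ carry marks. With one more letter $\#$, this gives $56$ letters.

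For $z\in\mathbb Z$ and $a\in[0\dd8)$, the \emph{site} $\site za$ is the block $zq+aW$. A mark \emph{at this site with offset $o$} lies in block $zq+aW+o$. All offsets will satisfy $|o|\le4N^2\le W/25$.

\paragraph*{The text.}
The string $Y$ has the following marks.
\begin{itemize}
\item \emph{Teeth.} For all $z\in\mathbb Z$ and $c\in[1\dd2N]$, two marks at $\site z6$ with offset $c\rho$, on tracks 0 and 1. Such a pair of adjacent marks is a \emph{tooth}, and the $2N$ teeth at a site form a \emph{comb}.
\item \emph{Ticks.} For all $z\in\mathbb Z$, marks on track 2 at $\site z0$ and at $\site z4$, with offset $0$.
\item \emph{Keys.} For each $i$ and each $u\in U_i$, a mark on track 3 at $\site{F-D+3Ni}3$ with offset $u$. Each such mark has a \emph{shadow}: a mark on track 4, exactly $M$ blocks earlier.
\end{itemize}
We set $T=Y[0\dd L(M+5NIq))$.

\paragraph*{The pattern.}
The string $X$ has period $LM$. We list the marks and the gaps of its \emph{copy 0}; copy $r$ is obtained by shifting them by $rM$ blocks. A gap is not a part of $X$, but a place for a later insertion. For $b\in[1\dd D]$, define two disjoint sets
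\[\Sigma_b=\{0,b\rho\},\qquad \Sigma'_b=\{\lambda\rho:\lambda\in[1\dd D]\setminus\{b\}\}\cup\{-s:s\in S_b\}.\]
\emph{Zone} $b$ consists of the following parts, from left to right.
\begin{itemize}
\item At $\site b0$: marks on track 2 with offsets $-\sigma$ for $\sigma\in\Sigma_b$.
\item At $\site b2$, the \emph{A-comb}: for each $c\in[1-D\dd2N]$, a single mark with offset $c\rho$. It is on track 0 if $c\in C_b$ and on track 1 otherwise.
\item At $\site b4$: marks on track 2 with offsets $-\sigma$ for $\sigma\in\Sigma'_b$.
\item At $\site b5$: a gap of width $N$.
\item At $\site b6$, the \emph{B-comb}: marks on track 0 with offsets $c\rho$ for $c\in[1\dd2N]$.
\end{itemize}
The \emph{body} has, for each $z\in(D\dd E]$, the same ticks and teeth at $\site z0$, $\site z4$, $\site z6$ as $Y$. It is followed by a gap of width $D\rho$ at $\site{E+1}1$. The \emph{tail} comes last and consists of:
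\begin{itemize}
\item for each $z\in(E\dd F]$ and $c\in[1-D\dd2N]$, marks on tracks 0 and 1 at $\site z6$ with offset $c\rho$;
\item for each pair $(j,b)$, a \emph{lock}: marks on track 3 at $\site{F-D-j+b}3$ with offsets $u-b\rho$ for $u\in V_{j,b}$. Note that $F-D-j+b\in(E\dd F]$.
\end{itemize}
The pattern $P$ is obtained from $X[0\dd LM)$ by inserting $\#^{Lw}$ just before the site of each gap, where $w$ is the width of the gap. In total, we insert $J=L(DN+D\rho)=150ND$ letters.

Since $M\equiv q/2\pmod q$, consecutive copies are half a period out of phase. In particular, the A-comb of zone $b$ in copy 1 is at $\site{F+b}6$.

\paragraph*{The threshold.}
Let $\mu$ be the number of marks in $P$. We put $k=J+\mu+\theta_1+\theta_2+\theta_3$, where
\[\theta_1=-4N(F-D)-1,\qquad \theta_2=(2F+1)-2\big(2(E-D)+D+1\big),\qquad \theta_3=hI-2h.\]
The body has $(4N+2)(E-D)$ marks, and the tail has $4N(2N+D)$ marks outside the locks. The zones and the locks have $\mu'\le8ND+dND$ marks. Substituting, we get
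\[k=J+\mu'+4ND+4N-2+h(I-2),\]
so $ND\le k\le K$. As $K=\Oh(\min(N^2,NI))$, we have $m=LM+J=\Theta(N^3I)$. The other claims of Lemma~\ref{lem:main} about sizes, dependence on the input, and construction time are immediate. It remains to determine $\cyc(P,T)$.

\subsection{Alignments and Jumps}

Every rotation of $P$ arises from a substring $X[x\dd x+LM)$ with $x\in[-LM/2\dd LM/2)$ by inserting the runs of $\#$. One run may be split between the two ends. This substring has marks only from copies $-1$, $0$, and $1$.

An \emph{alignment} of the rotation with a \emph{window} $Y[p\dd p')$ is a sequence of \emph{matched pairs} $(r,y)$, increasing in both coordinates, with $X[r]=Y[y]$. Note that $r\equiv y\pmod L$, that marks match only marks on the same track, and that $\#$ is never matched. The unmatched letters before the first pair, between two consecutive pairs, or after the last pair form a possibly empty \emph{stretch}. A stretch with $\ell_X$ letters of $X$, $g$ letters $\#$, and $\ell_Y$ letters of $Y$ has \emph{cost} $\max(\ell_X+g,\ell_Y)$. The edit distance is the minimum total cost of an alignment.

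In the rest of the section, all alignments have cost at most $k$ unless we are computing their cost.

\begin{lemma}\label{lem:local}
For every alignment, there is an integer $t$ such that $p-x$, $p'-(x+LM)$, and $y-r$ for all matched pairs $(r,y)$ are within $LW/20$ of $Ltq$. Consequently:
\begin{enumerate}[(a)]
\item a mark of $X$ at a site $\site za$ can be matched only to a mark of $Y$ at $\site{z+t}a$;
\item a stretch with $g>0$ contains no marks.
\end{enumerate}
\end{lemma}
\begin{proof}
The substring of $X$ contains $X[LM/4\dd LM/2)$ or $X[LM/2\dd3LM/4)$. Both lie in the body of copy 0 and have more than $k$ marks on track 0. One of these marks is matched, so some pair has $|y-r-Ltq|\le4LN^2$ for an integer $t$. Across a stretch, $y-r$ changes by $\ell_Y-\ell_X$, whose absolute value is at most the cost of the stretch. Hence all the listed differences are within $4LN^2+k\le LW/20$ of $Ltq$.

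Part (a) follows because sites are $W$ blocks apart and offsets are at most $W/25$. For (b), note that a stretch has at most $k$ letters in each string. All gaps are at sites $\site za$ with $a\equiv1\pmod4$, and neither string has marks at such sites.
\end{proof}

The \emph{drift} of a matched pair $(r,y)$ is the integer $(y-r)/L-tq$. A stretch is a \emph{jump} if $\ell_Y-\ell_X\notin[0\dd g]$. In the absence of jumps, the drift changes only at gaps, where it grows by at most the width of the gap.

An alignment is \emph{regular} if its first and last stretches are not jumps. It is \emph{saturated} if no stretch with $g=0$ and $\ell_X=\ell_Y$ has equal letters at the same index in its two parts. If a regular alignment is not saturated, matching such a pair of letters keeps it regular and lowers its cost.

The \emph{excess} of a jump is its cost minus $g$, that is, $\max(\ell_X,\ell_Y-g)$. In a regular alignment, every jump lies between two matched pairs, so $\ell_Y-\ell_X$ and $g$ are multiples of $L$. Its excess is therefore at least $L$. Let $\varphi$ be the number of jumps and $\Phi$ be their total excess. Then
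\begin{equation}\label{eq:jumps}
\varphi\le\Phi/L,\qquad \lceil\Phi/L\rceil\le2\Phi/L,\qquad p'-p\ge LM-\Phi .
\end{equation}
The last inequality holds because $p'-p-LM$ is the sum of $\ell_Y-\ell_X$ over all stretches.

The \emph{score} of a mark of $Y$ is $-1$ if it is matched, $+1$ if it is in the window but unmatched, and $0$ if it is outside the window. Let $\score$ be the sum over all marks of $Y$.

\begin{lemma}\label{lem:cost}
A regular saturated alignment has cost at least $J+\mu+\score+0.6\,\Phi$.
\end{lemma}
\begin{proof}
The number of unmatched marks in the rotation and the window together is $\mu+\score$. We compare it with the cost stretch by stretch.

A stretch with $g>0$ has no marks. It costs at least $g$, plus its excess if it is a jump. In a stretch with $g=0$ that is not a jump, letters at the same index lie on the same track and differ, so exactly one of them is marked. Its cost thus equals its number of marks. A jump with $g=0$ and excess $e\ge L$ costs $e$ and has at most $10\lceil e/L\rceil\le0.4\,e$ marks.
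\end{proof}

\subsection{Bounding the Score}

We bound the three kinds of marks separately. In the next three lemmas, the alignment is regular and $-k\le p\le LM/10$.

By \emph{comb $z$} we mean the comb of $Y$ at $\site{z+t}6$. By Lemma~\ref{lem:local}, its marks can be matched only
\begin{itemize}
\item to the B-comb of zone $z$ in copy 0, if $z\in[1\dd D]$;
\item to the body or the tail of copy 0, if $z\in(D\dd F]$;
\item to the A-comb of zone $z-F$ in copy 1, if $z\in(F\dd F+D]$.
\end{itemize}
The other combs have no matched marks, as the A-combs of copy $-1$ lie before position $-LM/2$.

\begin{lemma}\label{lem:teeth}
The teeth have total score at least $\theta_1-2\varphi$. If $\varphi=0$ and equality holds, then:
\begin{enumerate}[(a)]
\item all marks of the combs $z\in(D\dd F]$ are matched;
\item in the combs $z\in[1\dd D]\cup(F\dd F+D]$, every tooth that lies fully in the window has a matched mark;
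\item $Y[p'-1]$ is the first mark of a tooth of a comb $z\in(F\dd F+D]$, and it is matched.
\end{enumerate}
\end{lemma}
\begin{proof}
Each of the $2N(F-D)$ teeth of the combs $z\in(D\dd F]$ has score at least $-2$.

Consider a comb $z\in[1\dd D]$. The second mark of a tooth is never matched, because B-combs use only track 0. The window does not end in this comb, because $x+LM\ge LM/2$. So each tooth has a non-negative score.

Consider a comb $z\in(F\dd F+D]$. An A-comb has at most one mark per block. Hence, if both marks of a tooth are matched, the stretch between them has $\ell_Y=0<\ell_X$ and is a jump. The only other way to get a negative score is for the window to contain just one mark of the tooth, with this mark matched. The window does not start in this comb, because $x<LM/2$. So this happens only in the situation (c), which concerns a single tooth and gives score $-1$.

All the remaining teeth have non-negative scores. Summing up gives the bound. For $\varphi=0$, equality requires (c) and requires every other tooth to attain its own bound, which gives (a) and (b).
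\end{proof}

The \emph{span} of a copy of zone $b$ is the interval from its first to its last mark on track 2. A span contains no gap.

\begin{lemma}\label{lem:ticks}
The ticks have total score at least $\theta_2-2\varphi-\lceil\Phi/L\rceil$. If $\varphi=0$ and equality holds, then some zone has a matched mark on track 2 in each of two copies.
\end{lemma}
\begin{proof}
Any $LM$ consecutive positions contain $M/(4W)=2F+1$ ticks. By~\eqref{eq:jumps}, the window contains at least $2F+1-\lceil\Phi/L\rceil$ ticks. At most $2(E-D)$ of them are matched to the body.

The substring $X[x\dd x+LM)$ meets at most $D+1$ spans: one per zone, and a second one for at most one zone. By Lemma~\ref{lem:local}, at most one mark on track 2 is matched at each site. If a span of zone $b$ has two matched marks, their drifts belong to $\Sigma_b$ and $\Sigma'_b$, respectively. These sets are disjoint, so there is a jump between the two marks. Hence at most $D+1+\varphi$ ticks are matched to the zones. Both claims follow.
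\end{proof}

\begin{lemma}\label{lem:keys}
The keys and shadows have total score at least $\theta_3-2\lceil\Phi/L\rceil$. If $\varphi=0$ and equality holds, then all $h$ marks of some key are matched to locks of copy 0.
\end{lemma}
\begin{proof}
A mark of a key lies after position $LM/2$. Its shadow lies $LM-1$ positions earlier and before position $LM/10$. Thus $[p\dd p+LM)$ contains at least one of the two. By~\eqref{eq:jumps}, the window contains at least $hI-2\lceil\Phi/L\rceil$ marks on tracks 3 and 4.

Shadows are never matched. The locks of copies $\pm1$ are at sites $\site z7$, so they are not matched either. Key $i$ can be matched to copy 0 only if $F-D+3Ni-t\in(E\dd F]$. As $F-E<3N$, this holds for at most one $i$. So at most $h$ marks are matched.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

\begin{lemma}\label{lem:sound}
Every regular alignment with cost at most $k$ and $-k\le p\le LM/10$ has cost exactly $k$ and an empty first stretch. Moreover, $p=\pi(i,j,c,s)$ for a quadruple that has a witness.
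\end{lemma}
\begin{proof}
Assume first that the alignment is saturated. By Lemmas~\ref{lem:cost}--\ref{lem:keys} and~\eqref{eq:jumps}, its cost is at least
\[k+0.6\,\Phi-4\varphi-3\lceil\Phi/L\rceil\ \ge\ k+0.6\,\Phi-10\,\Phi/L\ =\ k+0.4\,\Phi .\]
So the cost is exactly $k$, there are no jumps, and equality holds in Lemmas~\ref{lem:teeth}--\ref{lem:keys}. Saturating an unsaturated alignment would bring its cost below $k$, so the assumption always holds.

\emph{The cut.} By Lemma~\ref{lem:teeth}(c), $Y[p'-1]$ is matched to a mark on track 0 in the A-comb of some zone $b$ in copy 1. The last stretch has $\ell_Y=0$ and is not a jump, so it has $\ell_X=0$. Hence this mark is $X[x+LM-1]$, and
\[x=L(bq+2W+c\rho)+1\qquad\text{for some }c\in C_b .\]

\emph{The drift at the start.} Comb $b$ lies fully in the window. By Lemma~\ref{lem:teeth}(b), its $2N$ marks on track 0 are matched to the $2N$ marks of the B-comb of zone $b$, so the drift there is $0$. The only gap between $x$ and this B-comb is the one at $\site b5$, of width $N$. Thus all pairs before this gap have drift $-s$ for some $s\in[0\dd N]$. The first stretch has $g=0$ and $\ell_X=\ell_Y$, so $p=x+L(tq-s)$. Both $X[x]$ and $Y[p]$ are unmarked and lie on track 1. By saturation, the first stretch is empty.

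\emph{The drift at the end.} The tail of copy 0 contains no gap, and the combs facing it are matched. So the drift is $\lambda\rho$ throughout the tail, for an integer $\lambda$. By Lemma~\ref{lem:teeth}(b,c), each of the A-combs of zones $1,\ldots,b$ in copy 1 has a matched mark, so its drift is a multiple of $\rho$. No gap separates the tail from the first of them, and two consecutive ones are separated by a single gap of width $N<\rho$. Hence the drift is $\lambda\rho$ at all these A-combs. It is also $\lambda\rho$ at the site $\site b0$ of copy 1, as no gap separates that site from the last A-comb.

\emph{The ticks.} Only zone $b$ meets the rotation in two copies. On track 2, the rotation contains just the marks at $\site b4$ from copy 0 of this zone, and just the marks at $\site b0$ from copy 1. Lemma~\ref{lem:ticks} thus yields $-s\in\Sigma'_b$ and $\lambda\rho\in\Sigma_b$. That is, $s\in S_b$ and $\lambda\in\{0,b\}$.

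\emph{The key.} By Lemma~\ref{lem:keys}, all marks of some key $i$ are matched. Suppose that its mark with offset $u$ is matched to the mark with offset $u'-b'\rho$ of a lock $(j,b')$. Then $u-u'+b'\rho=\lambda\rho$. Since $|u-u'|<\rho$, we get $u=u'$ and $\lambda=b'\ge1$. Therefore $b'=\lambda=b$. Comparing the sites, we get $t=3Ni+j-b$, so $j$ is the same for all $u\in U_i$. Hence $U_i\subseteq V_{j,b}$.

Altogether, $b$ is a witness for $(i,j,c,s)$, and $p=x+L(tq-s)=\pi(i,j,c,s)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $p\in\cyc(P,T)$, and take a corresponding alignment of cost at most $k$. We have $0\le p\le n-m+k\le LM/20+k$. We make the alignment regular by moving the ends of the window within $Y$: in the first and in the last stretch, we change $\ell_Y$ to the nearest value in $[\ell_X\dd\ell_X+g]$. Each end moves by at most $k$. Adding letters keeps the cost, and removing letters lowers it. By Lemma~\ref{lem:sound}, the new alignment has cost $k$ and an empty first stretch. So no letter was removed and none was added at the start. Thus $p$ has not moved, and it is the position of a quadruple with a witness.

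Conversely, let $b$ be a witness for $(i,j,c,s)$. Put $x=L(bq+2W+c\rho)+1$ and $t=3Ni+j-b$. Use drift $-s$ up to the gap at $\site b5$, then drift $0$ up to the gap at $\site{E+1}1$, and drift $b\rho$ from there on. Match all pairs of equal letters that face each other. The window starts at $\pi(i,j,c,s)$ and lies in $T$. Each run of $\#$ forms a stretch that has no marks and costs exactly its length. Every other stretch costs its number of marks. So the cost is $J+\mu+\score$, and we compute the score.
\begin{itemize}
\item \emph{Teeth.} The combs $z\in(D\dd F]$ are fully matched; in the tail, tooth $c'$ faces offset $(c'-b)\rho$, and $c'-b\in[1-D\dd2N]$. Every other tooth that lies fully in the window has exactly one matched mark. The window ends with the first mark of tooth $c+b\le2N$ of comb $F+b$, which is matched because $c\in C_b$. The total is $\theta_1$.
\item \emph{Ticks.} The window starts near $\site{t+b}2$ and ends near the site $M$ blocks later, so it contains $2F+1$ ticks. All ticks of the body are matched. One tick is matched in each zone $z>b$, as $0\in\Sigma_z$, and one in each zone $z<b$, as $b\rho\in\Sigma'_z$. Two are matched in zone $b$, as $b\rho\in\Sigma_b$ and $-s\in\Sigma'_b$. The total is $\theta_2$.
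\item \emph{Keys.} For the same reason, the window contains exactly one mark from each pair of a key mark and its shadow. Key $i$ is fully matched to the lock $(j,b)$. The total is $\theta_3$.
\end{itemize}
The cost is $k$, so $\pi(i,j,c,s)\in\cyc(P,T)$.
\end{proof}

We will mostly use the following special case.

\begin{corollary}\label{cor:vec}
Given four lists of $N$ vectors from $\{0,1\}^D$, where $2D^2\le N$, one can construct in $\Oh(N^4)$ time an instance of $k$-Edit CPM with $N\le k\le400ND^2$, $m=\Theta(N^4)$, and $n\le2m$, in which $\cyc(P,T)$ is the image under $\pi$ of the set of non-orthogonal quadruples.
\end{corollary}
\begin{proof}
Let the lists be $(u_i)$, $(v_j)$, $(w_c)$, $(w'_s)$. Apply Lemma~\ref{lem:main} with $I=N$, $h=D$, $d=2D$, and $U_i=\{2(b-1)+u_i[b]:b\in[1\dd D]\}$. Let $V_{j,b}=[0\dd d)\setminus\{2(b-1)\}$ if $v_j[b]=1$, and $V_{j,b}=\emptyset$ otherwise. Let $C_b=\{c:w_c[b]=1\}$ and $S_b=\{s:w'_s[b]=1\}$. Then $b$ is a witness exactly when all four vectors have a 1 at coordinate $b$.
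\end{proof}

\section{Conditional Hardness of Reporting}\label{sec:clique}

\thmmain*
\begin{proof}
(a) Suppose that such an algorithm exists; we may assume that $\varepsilon\le1$. Given a graph on $N$ vertices, split the vertices into $\lceil N/D\rceil$ groups of size at most $D=\lfloor N^{\varepsilon/8}\rfloor$. For each group, represent every vertex of the graph by its vector of adjacencies to the group. Apply Corollary~\ref{cor:vec} to four copies of this list.

We have $k=\Oh(N^{1+\varepsilon/4})$, so $k^{4-\varepsilon}=\Oh(N^4)$. In $N^{4+o(1)}$ time, the algorithm therefore lists all quadruples of vertices with a common neighbor in the group. We test each of them for being a 4-clique in constant time. Over all groups, this detects a 5-clique in $N^{5-\varepsilon/8+o(1)}$ time.

\smallskip
(b) Let $\vartheta=(4\kappa-1)/(1-\kappa)\in(0,1]$. For a large constant integer $\alpha$, put
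\[\beta=\lfloor\vartheta\alpha\rfloor-2\ge1,\qquad \xi=4\alpha+\beta,\qquad \gamma=\lfloor(\eta-1)\xi\rfloor,\qquad \ell=\xi+\beta+\gamma .\]
We detect an $\ell$-clique in a graph with vertex set $[0\dd\nu)$, for large $\nu$. Set
\[N=\nu^\alpha,\qquad D=\nu^\beta,\qquad I=ND,\qquad h=\alpha+\beta+\gamma,\qquad d=h\nu .\]
As $\beta\le\alpha-2$, we have $dD\le N$.

Identify the indices $j,c,s$ with $\alpha$-tuples of vertices and the indices $b$ with $\beta$-tuples. Split the $h$-tuples into $\nu^\gamma$ batches of size $I$. Within a batch, they are the indices $i$. Say that a vertex or a tuple is \emph{complete to $b$} if $b$ forms a $\beta$-clique and each of its vertices is adjacent to all vertices of $b$.

For $i=(v_0,\ldots,v_{h-1})$, let $U_i=\{r\nu+v_r:r\in[0\dd h)\}$. If $j$ is complete to $b$, let $V_{j,b}$ consist of the numbers $r\nu+v$ with $r\in[0\dd h)$ and $v$ complete to $b$. Otherwise, let $V_{j,b}=\emptyset$. Let $C_b=S_b$ be the set of $\alpha$-tuples complete to $b$. Then $b$ is a witness for $(i,j,c,s)$ if and only if all four tuples are complete to $b$. So the graph has an $\ell$-clique if and only if, in some batch, some quadruple with a witness forms a clique on $h+3\alpha=\ell-\beta$ vertices.

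Apply Lemma~\ref{lem:main} to each batch. The pattern and the threshold are the same for all batches, and we concatenate the texts. A substring within distance $k$ of a rotation has length at most $m+k$. Hence the concatenation does not affect whether a position $\pi(i,j,c,s)$ of one of the texts is an occurrence. We have $m=\Theta(\nu^\xi)$ and $n=\Oh(\nu^{\xi+\gamma})=\Oh(m^\eta)$. Moreover, $k=\Oh(\nu^{\alpha+\beta+1})\le m^\kappa$, because
\[\kappa\xi-(\alpha+\beta+1)=(1-\kappa)(\vartheta\alpha-\beta)-1\ge2(1-\kappa)-1>0 .\]

Building the strings and testing all quadruples takes $\Oh(\nu^{\xi+\gamma})=\Oh(\nu^{\ell-1})$ time. For the call to the assumed algorithm, note that $\xi\eta<\xi+\gamma+1$. Also $(4\kappa-1)/3=\vartheta/(4+\vartheta)$ and $\xi\le(4+\vartheta)\alpha$, which gives $\xi(4\kappa-1)/3\le\vartheta\alpha<\beta+3$. The call thus takes $\Oh(\nu^{\ell+4-\varepsilon\xi})$ time. This is $\Oh(\nu^{\ell-1})$ once $\alpha$ is large enough that $\varepsilon\xi\ge5$.
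\end{proof}

\section{\texorpdfstring{$k$-Mismatch}{k-Mismatch} CPM Computes Sumsets}\label{sec:mismatch}

Under the Hamming distance, an alignment cannot drift. What remains of the construction is a three-fold sumset $A+B+C=\{a+b+c:a\in A,\,b\in B,\,c\in C\}$.

\begin{lemma}\label{lem:ham}
Let $A,B\subseteq[0\dd R)$ be non-empty sets whose $|A|\cdot|B|$ pairwise sums are distinct, and let $C\subseteq[0\dd Z)$, where $Z\ge2$. There is an instance of $k$-Mismatch CPM over three letters with $k=Z+|A|+|B|-3$, $m=\Theta(R+Z)$, and $n\le2m$, such that
\[\cyc(P,T)=\{2y+1:y\in A+B+C\}.\]
\end{lemma}
\begin{proof}
Let $G=100(R+Z)$, $m=4G+1$, and $n=m+4R+2Z$. Start with $P[r]=r\bmod2$ and $T[y]=y\bmod2$. Put a letter $\star$ at $T[2G+2a]$ for $a\in A$ and at $P[2G-2b]$ for $b\in B$. For each $c\in[0\dd Z)$, flip the bit $P[2c]$ if $c\in C$, and flip the bit $P[2c+1]$ otherwise.

Let $X$ be the bi-infinite string with $X[r]=P[r\bmod m]$. Fix a position $p\in[0\dd n-m]$ and a rotation. As $m$ is odd, the rotation equals $X[x\dd x+m)$ for some $x\in[-m\dd m)$ with $x\equiv p\pmod2$. Call $r$ \emph{wrong} if $X[r]$ is the bit opposite to $r\bmod2$, and let $f(x)$ count the wrong positions in $[x\dd x+m)$. Every wrong position gives a mismatch.

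Unless $X[r]=\star$, exactly one of $r$ and $r+m$ is wrong. So $f(x+1)-f(x)$ is $-1$ if $x$ is wrong, $0$ if $X[x]=\star$, and $+1$ otherwise. No position in $[2Z\dd m)$ is wrong, and all positions in $[2Z-m\dd0)$ and $[m+2Z\dd 2m)$ are wrong or hold $\star$. If $|x|\ge m/8$, then $f(x)\ge m/8-2Z-|B|>k$, and there is no match.

Assume that $|x|<m/8$. Starting from $f(0)=Z$, we see that $f(x)=Z-1$ if $x=2c+1$ for some $c\in C$, and $f(x)\ge Z$ otherwise. Every $\star$ of $T$ faces a position in $(m/4\dd3m/4)$, which is not wrong. Hence the Hamming distance is $f(x)+|A|+|B|-2\chi$, where $\chi$ counts the pairs of aligned letters $\star$. These are the pairs $(a,b)$ with $p-x=2(a+b)$, so $\chi\le1$. The distance is at most $k$ exactly when $\chi=1$ and $f(x)=Z-1$, that is, when $x=2c+1$ and $p=2(a+b+c)+1$.
\end{proof}

\section{Lower Bounds in the \pillar{} Model}\label{sec:pillar}

\subsection{The Size of the Output}

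\begin{fact}[Behrend~\cite{Beh}]\label{fact:beh}
For every $N$, there is a set $\Gamma\subseteq[1\dd N]$ of size $N^{1-o(1)}$ with no three distinct elements in arithmetic progression.
\end{fact}

\thmap*
\begin{proof}
For edits, apply Corollary~\ref{cor:vec} with $D=1$, where in each list the $i$-th vector is $1$ if and only if $i\in\Gamma$. Then $k=\Theta(N)$ and $\cyc(P,T)=\pi(\Gamma^4)$, which has $k^{4-o(1)}$ elements.

Suppose that $p_1+p_3=2p_2$ for three occurrences. Write $\Delta i=i_1+i_3-2i_2$ for the corresponding quadruples, and define $\Delta j,\Delta c,\Delta s$ likewise. These numbers are smaller than $2N$ in absolute value. By~\eqref{eq:pi},
\[(3N\Delta i+\Delta j)\,q+(\rho\,\Delta c-\Delta s)=0 .\]
As $|\rho\,\Delta c-\Delta s|<q$, both brackets vanish. Then $|\Delta s|<\rho$ and $|\Delta j|<3N$ force all four numbers to be $0$. By the choice of $\Gamma$, we get $p_1=p_2=p_3$.

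So a progression contained in $\cyc(P,T)$ has at most two elements. No two occurrences are adjacent, so an interval chain contained in $\cyc(P,T)$ is a progression. The bound follows.

For mismatches, apply Lemma~\ref{lem:ham} with $A=\{4N^2i:i\in\Gamma\}$, $B=\{2Nj:j\in\Gamma\}$, $C=\Gamma$, $Z=N+1$, and $R=4N^3+1$. There are $k^{3-o(1)}$ occurrences, all odd. The equation $4N^2\Delta i+2N\Delta j+\Delta c=0$ again has only the zero solution, and we conclude as before.
\end{proof}

\subsection{Counting}

Our strings are long, but they can be assembled quickly using the following data structure.

\begin{fact}[Kempa and Kociumaka~\cite{KK}; see {\cite[Section 3.2]{ACPM}}]\label{fact:dyn}
A persistent collection of strings of total length $S$ can be maintained so that adding a single-letter string, concatenating two strings, splitting a string, and every \pillar{} operation take $\log^{\Oh(1)}S$ time each.
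\end{fact}

\thmcount*
\begin{proof}
\emph{Edits.} Consider a 4-OV instance. If $2D^2>N$, brute force takes $D^{\Oh(1)}$ time. Otherwise, take the strings of Corollary~\ref{cor:vec}, without writing them down.

Each of them is a concatenation of $\Oh(K)$ single letters and substrings of three periodic strings. The first periodic string has no marks, the second has the teeth and ticks of $Y$, and the third has the teeth of the tail. Each period has $\Oh(N)$ marks. By repeated doubling, $P$ and $T$ can thus be built with $\Oh(K+\log m)$ operations of Fact~\ref{fact:dyn}, where $K=\Oh(ND^2)$.

The number of occurrences is less than $N^4$ if and only if an orthogonal quadruple exists. The assumed algorithm decides this in $\tOh((ND^2)^{4-\varepsilon})$ time, where we may take $\varepsilon\le1$.

\smallskip
\emph{Mismatches.} Let $(u_i)$, $(v_j)$, $(w_c)$, indexed by $[1\dd N]$, be a 3-OV instance. We view its vectors as subsets of $[1\dd D]$. Put $\Lambda=4D$ and
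\begin{align*}
A&=\{iN^2\Lambda^2+b\Lambda: i\in[1\dd N],\ b\in u_i\cup\{2D\}\},\\
B&=\{jN\Lambda^2+b: j\in[1\dd N],\ b\in v_j\cup\{2D\}\},\\
C'&=\{c\Lambda^2-b(\Lambda+1): c\in[1\dd N],\ b\in w_c\},\\
C''&=\{c\Lambda^2-2D(\Lambda+1): c\in[1\dd N]\}.
\end{align*}
The pairwise sums of $A$ and $B$ are distinct, and $C',C''\subseteq[0\dd N\Lambda^2)$. An element of $A+B+(C'\cup C'')$ has the form
\[(iN^2+jN+c)\Lambda^2+(b_1-b_3)\Lambda+(b_2-b_3),\]
where $b_3=2D$ for $C''$. Both differences are smaller than $\Lambda/2$ in absolute value, so the element determines $i$, $j$, $c$, and the two differences.

For $C'$, the differences exceed $-D$. For $C''$, each is $0$ or at most $-D$. Hence a common element of $A+B+C'$ and $A+B+C''$ has both differences equal to $0$. For every triple $(i,j,c)$, the element with zero differences belongs to the latter set. It belongs to the former if and only if $u_i\cap v_j\cap w_c\ne\emptyset$. So the number of non-orthogonal triples is
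\[|A+B+C'|+|A+B+C''|-|A+B+(C'\cup C'')| .\]

By Lemma~\ref{lem:ham}, each term is the answer to a counting instance with $k=\Oh(ND^2)$. Its strings differ from $0101\cdots$ in $\Oh(k)$ positions, so Fact~\ref{fact:dyn} builds them in $\tOh(k)$ time. We thus solve 3-OV in $\tOh((ND^2)^{3-\varepsilon})$ time.
\end{proof}

The proof uses the strings only through Fact~\ref{fact:dyn}. Hence the same bounds hold for counting queries in the dynamic setting of~\cite{ACPM}, for every data structure with polylogarithmic update time.

\end{document}
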